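\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ps}{[\![X]\!]}

\begin{document}
\title[Coherence of power series rings]{Coherence of power series rings over semihereditary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F25, 13F05, 13E15, 13A15, 13F35}
\keywords{coherent ring, power series ring, Pr\"ufer domain, valuation element, Witt vectors}

\begin{abstract}
Let $R$ be a semihereditary ring, for instance a Pr\"ufer domain. We prove that $R\ps$ is coherent if and only if $\Hom_R(I,R)$ is finitely presented and $\Ext^1_R(I,R)=0$ for every countably generated ideal $I$ of $R$. Characterizations were previously known for valuation domains and for von Neumann regular rings. The same condition decides the coherence of $R(\!(X)\!)$ and, for perfect $R$, of $W(R)$ and $W(R)[1/p]$. As applications, we (i) answer Kedlaya's question on the coherence of $\mathbf{A}_{\inf}[1/p]$, (ii) show that the power series ring over the ring of entire functions is a coherent GCD-domain and (iii) determine the groups of divisibility of the B\'ezout domains with coherent power series ring.
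\end{abstract}

\maketitle

\section*{0. Introduction}

All rings are commutative with identity. A ring is {\em coherent} if its finitely generated ideals are finitely presented, and {\em semihereditary} if they are projective. The semihereditary domains are the Pr\"ufer domains. Polynomial rings over a semihereditary ring are coherent \cite[Corollary 7.3.4]{gl89}, but power series rings often are not. It is an old problem to decide for which coherent rings $R$ the ring $R\ps$ is coherent (see \cite[Section 8.1]{gl89}).

In \cite{js74}, J{\o}ndrup and Small showed that $V\ps$ is not coherent if $V$ is a valuation domain of rank greater than one. In \cite{brw77}, Brewer, Rutter and Watkins solved the problem for von Neumann regular rings. In \cite{aw87}, Anderson and Watkins found restrictions on the group of divisibility of a GCD-domain with coherent power series ring; these exclude the proper dense subgroups of $\mathbb{R}$. The case of valuation domains was finished only recently. Building on \cite{akp02}, Wang \cite{w26} and then Aouichaoui, Jones and Wang \cite{ajw26} proved that $V\ps$ is coherent exactly when $V$ is Noetherian or is almost maximal with value group $\mathbb{R}$. To our knowledge, no characterization was known for Pr\"ufer domains, or even for B\'ezout domains. Here we solve the problem for all semihereditary rings. The answer is not obtained by applying the valuation criterion to each localization (Example~\ref{ex:hol}), and it is not determined by the group of divisibility (Example~\ref{ex:nagata}).

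One of our lemmas adapts a result from the work of Chang and Reinhart \cite{cr20} on {\em valuation elements}, the nonzero nonunits of a domain whose principal ideals are contracted from a valuation overring. Their basic observation \cite[Proposition 1.1]{cr20} is that contraction from a fixed overring passes from an element to all its divisors. We apply it to the constants of $R\ps$ and to the overring in which the primitive series become units. A countable chain of congruences in $R$, whose moduli all divide one constant, has a solution in this overring. Coherence moves the solution into $R\ps$, and contraction of the moduli brings it back to $R$.

\subsection{Definitions related to semihereditary rings}
Let $R$ be a ring with total quotient ring $Q$. A {\em regular} element is a non-zero-divisor, and a {\em regular} ideal is one that contains such an element. For an ideal $I$, put $I^{-1}=\{x\in Q\mid xI\subseteq R\}$. We call $R$ {\em completely integrally closed} if $x\in R$ whenever $x\in Q$ and $ax^n\in R$ for some regular $a\in R$ and all $n\geq 0$. In a coherent ring, the ideal $(\fa:g)=\{h\mid hg\in\fa\}$ is finitely generated whenever $\fa$ is.

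We use the following standard facts about a semihereditary ring $R$ (see \cite[Chapter 4]{gl89}).
\begin{itemize}
\item[(F1)] $R$ is coherent, finitely generated submodules of free modules are projective, and finitely generated regular ideals are invertible.
\item[(F2)] For each maximal ideal $M$, the ring $R_M$ is a valuation domain, possibly a field. Its valuation induces a map $v:Q\to\Gamma\cup\{\infty\}$ that is finite on regular elements. We call these maps the {\em local valuations} of $R$. An element $x\in Q$ lies in $R$ if and only if $v(x)\geq0$ for all of them. In particular, $R$ is integrally closed in $Q$.
\item[(F3)] If $I$ is a finitely generated ideal, then $\Ann(I)=(1-e)R$ for an idempotent $e$, called the {\em support} of $I$, and $I+(1-e)R$ is regular. Hence a finitely generated ideal with zero annihilator is regular, and a finitely generated annihilator ideal is generated by an idempotent.
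\end{itemize}

A {\em bounded chain} in $R$ is a sequence $J_0\supseteq J_1\supseteq\cdots$ of finitely generated ideals whose intersection is regular. We call a semihereditary ring $R$ {\em $\sigma$-spherical} if it has the following three properties.
\begin{itemize}
\item[(S1)] The intersection of every bounded chain is finitely generated.
\item[(S2)] If $(J_n)$ is a bounded chain, then every descending sequence of cosets $x_n+J_n$ in $R$ has a common point.
\item[(S3)] For every sequence $(e_n)$ of pairwise orthogonal idempotents, the natural map $R\to\prod_n e_nR$ is surjective, and its kernel is generated by an idempotent.
\end{itemize}
Condition (S3) is automatic for domains, while (S1) and (S2) are automatic for von Neumann regular rings.

\subsection{Results}
In Section 1, we introduce series rings, which include both power series and Witt vectors, and prove the contraction property. In Section 2, we show that if a series ring over a semihereditary ring $R$ is coherent, then $R$ is $\sigma$-spherical. In Section 3, we prove the converse and obtain the main result, Theorem~\ref{thm:main}. It says that the following are equivalent: (i) $R\ps$ is coherent, (ii) $R(\!(X)\!)=R\ps[1/X]$ is coherent, (iii) $R$ is $\sigma$-spherical and (iv) $\Hom_R(I,R)$ is finitely presented and $\Ext_R^1(I,R)=0$ for all countably generated ideals $I$. This determines all rings whose power series ring is coherent of weak global dimension at most two. Coherent coefficient rings that are not semihereditary are not treated. In Section 4, we turn to Pr\"ufer domains. There we answer the question on $\mathbf{A}_{\inf}[1/p]$ in \cite[Remark 1.3]{k20} and show that the groups of divisibility of the B\'ezout domains with coherent power series ring are exactly the $\sigma$-complete lattice-ordered abelian groups.

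\section{Series rings and contracted ideals}

A {\em series ring} over a ring $R$ is a ring $A$ that is complete and separated in the $t$-adic topology for a regular element $t$, together with an identification $A/tA=R$ and a multiplicative section $x\mapsto[x]$ of $A\to R$ with $[0]=0$ and $[1]=1$. The main example is $R\ps$, with $t=X$ and $[x]=x$. If $R$ is perfect of characteristic $p$, another example is the ring $W(R)$ of Witt vectors, with $t=p$ and the Teichm\"uller section.

Each $f\in A$ has a unique expansion $f=\sum_{n\geq0}[f_n]t^n$ with {\em coefficients} $f_n\in R$, and $[x]f=\sum_n[xf_n]t^n$. The coefficients $f_0,\dots,f_{n-1}$ depend only on the class of $f$ modulo $t^n$. The element $t$ lies in the Jacobson radical of $A$, and $f$ is regular if its first nonzero coefficient is regular. Let $c(f)$ be the ideal of $R$ generated by the coefficients of $f$. A bar denotes reduction modulo $t$. For an ideal $J$ of $R$, put
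\[
A(J)=\{f\in A\mid c(f)\subseteq J\}.
\]
This is a closed subset of $A$, and $A(xR)=[x]A$.

{\em Throughout Sections 1 and 2, $R$ is a semihereditary ring and $A$ is a series ring over $R$.} Our first lemma is needed because the section need not be additive.

\begin{lemma}\label{lem:ideal}
Let $J$ and $J'$ be ideals of $R$.
\begin{enumerate}
\item If $J=(x_1,\dots,x_r)$, then $A(J)=\sum_i[x_i]A$.
\item If $J$ and $J'$ are finitely generated, then $A(J)A(J')=A(JJ')$.
\item $A(J)$ is an ideal of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally, $J$ is generated by one of the $x_i$. So there are $\alpha_i\in R$ with $\sum_i\alpha_i=1$ and $\alpha_iJ\subseteq x_iR$. If $f$ lies in $A(J)$ or in $\sum_i[x_i]A$, then $[\alpha_i]f\in[x_i]A$ for all $i$. Conversely, suppose that $[\alpha_i]f\in[x_i]A$ for all $i$. Then $f\in\sum_i[x_i]A$, because $\sum_i[\alpha_i]\in1+tA$ is a unit. Also $f\in A(J)$, because $f_n=\sum_i\alpha_if_n$ and $\alpha_if_n\in x_iR$.

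(2) This follows from (1).

(3) Let $f,g\in A(J)$ and $h\in A$. If $I\subseteq J$ is generated by the first $n$ coefficients of $f$ and $g$, then $f+hg\in A(I)+t^nA$ by (1). Hence the first $n$ coefficients of $f+hg$ lie in $J$.
\end{proof}

The next lemma is the usual argument for Gauss norms, in a form valid in any rank.

\begin{lemma}\label{lem:gauss}
Let $v$ be a local valuation with value group $\Gamma$, let $0\leq\rho\in\Gamma\otimes\mathbb{Q}$ and let $f,h\in A$. Suppose that
\[
\mu=\min_k\,(v(f_k)+k\rho)\quad\text{and}\quad\nu=\min_l\,(v(h_l)+l\rho)
\]
exist and are finite. Then some coefficient $z$ of $fh$ satisfies $v(z)\leq\mu+\nu$.
\end{lemma}

\begin{proof}
Let $i$ and $j$ be the least indices at which the minima are attained. Put $n=i+j$ and $J=\{x\in R\mid v(x)>v(f_ih_j)\}$. If $k+l\leq n$ and $(k,l)\neq(i,j)$, then $k<i$ or $l<j$. Hence
\[
v(f_kh_l)+(k+l)\rho>\mu+\nu=v(f_ih_j)+n\rho,
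\]
and so $f_kh_l\in J$. Thus $fh\equiv[f_ih_j]t^n$ modulo the ideal $A(J)+t^{n+1}A$. Since $f_ih_j\notin J$, it follows that $fh\notin A(J)$. Any coefficient $z\notin J$ of $fh$ satisfies $v(z)\leq v(f_ih_j)\leq\mu+\nu$.
\end{proof}

For power series over a domain, content formulas of the following kind go back to Anderson and Kang \cite{ak96}.

\begin{proposition}\label{prop:content}
Suppose that $R$ is completely integrally closed. Let $a\in R$ be regular and let $f,h\in A$. Then $fh\in[a]A$ if and only if $c(f)c(h)\subseteq aR$.
\end{proposition}

\begin{proof}
$(\Leftarrow)$ We have $fh=\sum_{k,l}[f_kh_l]t^{k+l}$, and $[a]A$ is closed.

$(\Rightarrow)$ Fix $k$ and $l$, and put $y=f_kh_l/a\in Q$. It suffices to show that $a^{k+l}y^N\in R$ for all $N\geq1$. By (F2), we need only check that $v(a^{k+l}y^N)\geq0$ for each local valuation $v$ with $v(y)<0$. For such a $v$, both $v(f_k)$ and $v(h_l)$ are less than $v(a)$. Put $\rho=v(a)/N>0$. If $m\geq k+N$, then
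\[
v(f_m)+m\rho\geq v(a)+k\rho>v(f_k)+k\rho.
\]
So the minimum $\mu$ of Lemma~\ref{lem:gauss} exists and is finite, and likewise for $\nu$. All coefficients of $fh$ lie in $aR$, so that lemma gives $v(a)\leq v(f_kh_l)+(k+l)\rho$. Multiplying by $N$ gives the required inequality.
\end{proof}

For rings $B\subseteq B'$, an ideal $\fa$ of $B$ is {\em contracted from $B'$} if $\fa B'\cap B=\fa$. The following is \cite[Proposition 1.1(2)]{cr20}, with invertible ideals in place of elements.

\begin{lemma}\label{lem:divisor}
Let $B\subseteq B'$ be rings, let $b\in B$ be regular and suppose that $bB$ is contracted from $B'$. If $\fa$ and $\fb$ are ideals of $B$ with $\fa\fb=bB$, then $\fa$ is contracted from $B'$.
\end{lemma}

\begin{proof}
If $x\in\fa B'\cap B$, then $x\fb\subseteq bB'\cap B=bB$. Multiplying by $\fa$ gives $xb\in b\fa$, and hence $x\in\fa$.
\end{proof}

Call $f\in A$ {\em primitive} if it is nonzero, its first nonzero coefficient is regular and $c(f)^{-1}=R$. Let $S$ be the set of primitive elements.

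\begin{corollary}\label{cor:contract}
Suppose that $R$ is completely integrally closed. Then $S$ is a multiplicatively closed set of regular elements. Moreover, $A(J)$ is contracted from $A^\sharp=S^{-1}A$ for every finitely generated regular ideal $J$ of $R$.
\end{corollary}

\begin{proof}
Let $a\in R$ be regular and let $f\in S$. If $fh\in[a]A$, then $a^{-1}c(h)\subseteq c(f)^{-1}=R$ by Proposition~\ref{prop:content}. Thus
\begin{equation}\label{eq:cancel}
fh\in[a]A\quad\Longrightarrow\quad h\in[a]A.
\end{equation}
Let $f,g\in S$. The first nonzero coefficient of $fg$ is regular. If $b/a\in c(fg)^{-1}$, then $[b]fg\in[a]A$, and so $b\in aR$ by two applications of \eqref{eq:cancel}. Hence $fg\in S$.

Now \eqref{eq:cancel} says that $[a]A$ is contracted from $A^\sharp$. If $a\in J$ is regular, then $A(J)A(aJ^{-1})=[a]A$ by Lemma~\ref{lem:ideal}(2), so Lemma~\ref{lem:divisor} applies.
\end{proof}

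The ring $A^\sharp$ is a variant of a ring studied in \cite{ak98}. If $R$ is a valuation domain with value group $\mathbb{R}$, then $A^\sharp$ is a valuation domain, and Corollary~\ref{cor:contract} says that the nonzero nonunit constants are valuation elements of $A$. We next show that chains of congruences become solvable in $A^\sharp$.

\begin{proposition}\label{prop:solve}
Let $(J_n)$ be a bounded chain with finitely generated intersection $J$, and let $x_n+J_n$ be a descending sequence of cosets. Put
\[
y_k=[x_0]+\sum_{n<k}[x_{n+1}-x_n],
\]
so that $\overline{y_k}=x_k$. Then there are $f\in S$ and $g\in A$ such that $c(f)=\bigcup_nJJ_n^{-1}$ and $g-y_kf\in A(J_k)$ for all $k$.
\end{proposition}

\begin{proof}
The ideals $C_n=JJ_n^{-1}$ of $R$ are invertible and form an ascending chain. Their union $C$ satisfies $C^{-1}=\bigcap_nJ^{-1}J_n=R$. List a regular element of $C_0$, followed by finite nonempty generating sets of $C_0,C_1,\dots$ in turn. This gives generators $c_0,c_1,\dots$ of $C$ with $c_n\in C_n$. Put
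\[
f=\sum_n[c_n]t^n\in S\quad\text{and}\quad g=\sum_ny_n[c_n]t^n.
\]
Then $g-y_kf=\sum_n(y_n-y_k)[c_n]t^n$, and $y_n-y_k\in A(J_{\min(n,k)})$. The terms with $n\geq k$ therefore lie in $A(J_k)$. Those with $n<k$ lie in $A(J_n)A(C_n)=A(J)\subseteq A(J_k)$. Since $A(J_k)$ is closed, the result follows.
\end{proof}

\section{Coherent series rings}

In this section, we show that $R$ is $\sigma$-spherical if $A$ is coherent. The first lemma and the proof of (S1) use ideals of the kind considered in \cite{js74,aw87,k20}. The contraction property enters in the proof of (S2).

\begin{lemma}\label{lem:cic}
If $A$ is coherent, then $R$ is completely integrally closed.
\end{lemma}

\begin{proof}
Let $x\in Q$ and let $a\in R$ be regular with $ax^n\in R$ for all $n\geq0$. Put
\[
P=\{d\in R\mid dx^n\in R\text{ for all }n\geq0\},\qquad f=\sum_{k\geq0}[ax^k]t^{k^2},\qquad\fa=([a]A:f).
\]
We claim that $\overline{\fa}=P$. If $d\in P$, then $[d]\in\fa$. Conversely, let $h\in\fa$ and suppose that $h_0\notin P$. Then $v(h_0x^m)<0$ for some local valuation $v$ and some $m\geq1$. Thus $\delta=-v(x)>0$ and $v(h_0)<m\delta$.

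Put $n=m+1$ and $\rho=\delta/n^2$. For $l\geq mn^2$ we have $v(h_l)+l\rho\geq m\delta>v(h_0)$. So the minimum $\nu$ of Lemma~\ref{lem:gauss} exists, and $\nu\leq v(h_0)$. The minimum $\mu$ is taken over the elements $v(a)+(k^2/n^2-k)\delta$ with $k\geq0$. It exists, and taking $k=n$ gives $\mu\leq v(a)-m\delta$. Hence $fh$ has a coefficient $z$ with $v(z)<v(a)$, contrary to $fh\in[a]A$. This proves the claim.

Since $\fa$ is finitely generated and $a\in P$, the ideal $P$ is invertible. As $xP\subseteq P$, we obtain $x\in R$.
\end{proof}

\begin{proposition}\label{prop:S12}
If $A$ is coherent, then $R$ satisfies {\rm(S1)} and {\rm(S2)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cic}, $R$ is completely integrally closed. Let $(J_n)$ be a bounded chain with intersection $J$.

(S1) Let $a\in J$ be regular. The ideal $I=\bigcup_naJ_n^{-1}$ is countably generated, so $I=c(u)$ for some $u\in A$. For $d\in R$, we have $dI\subseteq aR$ if and only if $d\in J$. Hence $([a]A:u)=A(J)$ by Proposition~\ref{prop:content}. This ideal is finitely generated, and therefore so is its image $J$.

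(S2) Let $x_n+J_n$ be a descending sequence of cosets, and take $f$, $g$ and $y_k$ as in Proposition~\ref{prop:solve}. The ideal
\[
\fb=(A(J)+fA:g)
\]
is finitely generated. If $d\in JJ_k^{-1}$, then
\[
[d]g=[d](g-y_kf)+[d]y_kf\in A(J)+fA.
\]
Thus $c(f)\subseteq\overline{\fb}$. So $\overline{\fb}$ is invertible and $\overline{\fb}^{\,-1}\subseteq c(f)^{-1}=R$. It follows that $\overline{\fb}=R$, and hence $\fb=A$.

Choose $h\in A$ with $g-hf\in A(J)$. For each $k$,
\[
(h-y_k)f=(g-y_kf)-(g-hf)\in A(J_k).
\]
Since $f$ is a unit of $A^\sharp$, Corollary~\ref{cor:contract} gives $h-y_k\in A(J_k)A^\sharp\cap A=A(J_k)$. Therefore $h_0\in x_k+J_k$ for all $k$.
\end{proof}

\begin{proposition}\label{prop:S3}
If $A$ is coherent, then $R$ satisfies {\rm(S3)}.
\end{proposition}

\begin{proof}
Let $(e_n)$ be pairwise orthogonal idempotents, and put $E=\sum_ne_nR$ and $f=\sum_n[e_n]t^n$. Since $[e_n]f=[e_n]t^n$, the annihilator of $f$ is $A(\Ann(E))$. Hence $\Ann(E)$, the kernel of $R\to\prod_ne_nR$, is finitely generated. By (F3), it is generated by an idempotent. To prove surjectivity, we may add this idempotent to the sequence, and so assume that $\Ann(E)=0$.

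Then $R\subseteq R'=\prod_ne_nR$ and $A\subseteq A'=\prod_n[e_n]A$. Moreover, $A'$ is a series ring over $R'$ whose componentwise section extends that of $A$. Multiplication by $f$ on $A'$ is injective and sends $(u^{(n)})_n$ to $\sum_nu^{(n)}t^n\in A$.

Let $x\in R'$ and put $u=\sum_k[x^{k^2}]t^k\in A'$. Since $fu\in A$, the ideal
\[
\fb=\{w\in A\mid wu\in A\}=(fA:fu)
\]
is finitely generated. It contains every $[e_n]$, so $\overline{\fb}$ has zero annihilator. By (F3), there is some $w\in\fb$ such that $b=w_0$ is regular. From $[b]\in wA+tA$ we get $[b^{k+1}]\in wA+t^{k+1}A$, and hence $[b^{k+1}]u\in A+t^{k+1}A'$. Comparing $k$th coefficients, we find that
\[
b^{k+1}x^{k^2}\in R\quad\text{for all }k\geq1.
\]
Regular elements of $R$ remain regular in $R'$, so the case $k=1$ identifies $x$ with an element of $Q$. Now $(b^2x^k)^k\in R$, and thus $b^2x^k\in R$ for all $k$ by (F2). Hence $x\in R$ by Lemma~\ref{lem:cic}.
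\end{proof}

\section{$\sigma$-spherical rings}

We now prove the converse. The step from cosets in $R^m$ to kernels over $A$ follows the kernel-lifting method used for valuation domains in \cite[Section 3]{w26} and \cite[Section 3]{ajw26}. We begin with two lemmas.

\begin{lemma}\label{lem:modules}
Let $R$ be $\sigma$-spherical and let $L_1\supseteq L_2\supseteq\cdots$ be finitely generated submodules of $R^m$. Suppose that there is a regular $a\in R$ with $aL_1\subseteq L_k$ for all $k$. Then $\bigcap_kL_k$ is finitely generated, and every descending sequence of cosets $z_k+L_k$ in $R^m$ has a common point.
\end{lemma}

\begin{proof}
Let $m=1$ and let $e$ be the support of $L_1$. By (F3), the ideals $J_k=L_k\oplus(1-e)R$ form a bounded chain. So $\bigcap_kL_k=e\bigcap_kJ_k$ is finitely generated. If $z$ lies in all $z_k+J_k$, then $ez+(1-e)z_1$ lies in all $z_k+L_k$.

Let $m>1$ and let $\pi:R^m\to R$ be the last projection. The modules $\pi(L_k)$ and $L_k'=L_k\cap\ker\pi$ are finitely generated by (F1), and both chains satisfy the hypothesis. By the case $m=1$, the sets $\pi(z_k+L_k)$ have a common point. For any such point $x$, the sets $(z_k+L_k)\cap\pi^{-1}(x)$ are descending cosets of the $L_k'$ in a translate of $R^{m-1}$. They have a common point by induction, which proves the second assertion. Taking $z_k=0$ shows that $\pi(\bigcap_kL_k)=\bigcap_k\pi(L_k)$. Thus $\bigcap_kL_k$ is an extension of $\bigcap_k\pi(L_k)$ by $\bigcap_kL_k'$, and both are finitely generated.
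\end{proof}

\begin{lemma}\label{lem:complete}
Let $A$ be complete and separated in the $t$-adic topology, where $t$ is regular and $A/tA$ is coherent.
\begin{enumerate}
\item If $\phi:A^m\to A^n$ is linear, then $\phi^{-1}(t^kA^n)$ is finitely generated for all $k$.
\item If $N'\subseteq N\subseteq A^m$ are submodules, $N'$ is finitely generated and $N=N'+tN$, then $N=N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $A$-module $A/tA$ is coherent, and hence so is its iterated extension $A/t^kA$. Thus the kernel of $(A/t^kA)^m\to(A/t^kA)^n$ is finitely generated.

(2) By iteration, each element of $N$ is a sum $\sum_it^iu_i$ with $u_i\in N'$. Express the $u_i$ in terms of a fixed finite generating set of $N'$. The resulting coefficient series converge in $A$.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $A$ be a series ring over a $\sigma$-spherical ring $R$. Then the kernel $N$ of every linear map $\phi:A^m\to A$ is finitely generated and projective.
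\end{proposition}

\begin{proof}
We first reduce to the case where $\overline{\phi}(R^m)$ is a regular ideal. Let $\epsilon_n$ be the support of the ideal generated by the $n$th coefficients of the $m$ entries of $\phi$, and put $e_n=\epsilon_n\prod_{k<n}(1-\epsilon_k)$. By (S3), $R=eR\times\prod_ne_nR$ for an idempotent $e$. Looking at coefficients, we see that $A=[e]A\times\prod_n[e_n]A$. On $[e]A$ the map $\phi$ vanishes. On $[e_n]A$ it equals $t^n\phi^{(n)}$, where the image of $\overline{\phi^{(n)}}$ has zero annihilator in $e_nR$.

Let $\psi:A^m\to A$ be the first projection on the factor $[e]A$, and let it be $\phi^{(n)}$ on the factor $[e_n]A$. Then $N\cong\ker\psi\oplus[e]A$, and $\overline{\psi}(R^m)$ is regular by (F3). Replacing $\phi$ by $\psi$, we may assume that there is some $\alpha\in A^m$ for which $a=\overline{\phi(\alpha)}$ is regular.

For $k\geq1$, put $N_k=\phi^{-1}(t^kA)$ and let $L_k$ be its image in $R^m$. These modules are finitely generated by Lemma~\ref{lem:complete}(1). We have $t^kA^m\subseteq N_k$ and $\bigcap_kN_k=N$. Also, $tu\in N_{k+1}$ if and only if $u\in N_k$. If $u\in N_1$, then $\phi(\alpha)u-\phi(u)\alpha$ lies in $N$ and reduces to $a\overline{u}$. Hence $aL_1\subseteq\overline{N}\subseteq L_k$ for all $k$, and Lemma~\ref{lem:modules} applies to $(L_k)$.

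We claim that $\overline{N}=\bigcap_kL_k$. Consider any descending sequence of cosets $E_k$ of the $N_k$. By Lemma~\ref{lem:modules}, the sets $\overline{E_k}$ have a common point. If $z\in A^m$ lifts any such point, then the sets
\[
E_k'=\{u\in A^m\mid z+tu\in E_{k+1}\}
\]
are nonempty and again form a descending sequence of cosets of the $N_k$. Start with $E_k=N_k$ and with a lift $z_0$ of a given element of $\bigcap_kL_k$, and repeat this step. We obtain $z_0,z_1,\ldots\in A^m$ such that
\[
z_0+tz_1+\cdots+t^{k-1}z_{k-1}\in N_{k+1}+t^kA^m\subseteq N_k\quad\text{for all }k\geq1.
\]
Thus $\sum_it^iz_i\in\bigcap_kN_k=N$, which proves the claim.

Since $N\cap tA^m=tN$, the module $N/tN\cong\overline{N}$ is finitely generated by Lemma~\ref{lem:modules}. So $N$ is finitely generated by Lemma~\ref{lem:complete}(2). As $\phi$ was arbitrary, $A$ is coherent and $N$ is finitely presented. By (F1), $N/tN$ is projective over $R$. At a maximal ideal $\mathfrak{M}$ of $A$, lift a basis of $(N/tN)_{\mathfrak M}$ to get a surjection $A_{\mathfrak M}^r\to N_{\mathfrak M}$. Its kernel $Z$ is finitely generated, and $Z=tZ$ because $t$ is regular on $N$. Hence $Z=0$, and $N$ is projective.
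\end{proof}

The next result is proved in \cite[Lemma 3.27]{bms18} under an Artin--Rees hypothesis. We show that completeness suffices, using the Baire argument that bounds torsion in complete modules (cf.\ \cite{b19}).

\begin{proposition}\label{prop:laurent}
Let $A$ be as in Lemma~\ref{lem:complete}. Then $A$ is coherent if and only if $A[1/t]$ is coherent.
\end{proposition}

\begin{proof}
$(\Rightarrow)$ Localization preserves coherence.

$(\Leftarrow)$ Let $N$ be the kernel of a linear map $A^m\to A$. It is closed in $A^m$ and $N\cap t^kA^m=t^kN$, so $N$ is a complete metrizable group in its $t$-adic topology. Since $N[1/t]$ is finitely generated, there is a finitely generated $N'\subseteq N$ such that $N$ is the union of the subgroups $N^{(i)}=\{u\in N\mid t^iu\in N'\}$. By Baire's theorem, the closure of some $N^{(i)}$ contains some $t^sN$. Then $t^sN\subseteq N^{(i)}+t^{s+1}N$, and with $r=s+i$ we get
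\[
t^rN=(N'\cap t^rA^m)+t^{r+1}N.
\]
The module $N'\cap t^rA^m$ is finitely generated, by Lemma~\ref{lem:complete}(1) applied to a matrix with image $N'$. By Lemma~\ref{lem:complete}(2), it equals $t^rN$, which is isomorphic to $N$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a semihereditary ring and let $A$ be a series ring over $R$; for example, $A=R\ps$, or $A=W(R)$ if $R$ is perfect of characteristic $p$. Then the following conditions are equivalent.
\begin{enumerate}
\item $A$ is coherent.
\item $A[1/t]$ is coherent.
\item $A$ is coherent and its finitely generated ideals have projective dimension at most one.
\item $R$ is $\sigma$-spherical.
\item For every countably generated ideal $I$ of $R$, the module $\Hom_R(I,R)$ is finitely presented and $\Ext_R^1(I,R)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Leftrightarrow$ (2) This is Proposition~\ref{prop:laurent}.

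(1) $\Rightarrow$ (4) $\Rightarrow$ (3) $\Rightarrow$ (1) Apply Propositions~\ref{prop:S12}, \ref{prop:S3} and~\ref{prop:suff}.

Before comparing (4) and (5), we consider regular ideals. Let $I=\bigcup_nI_n$, where $(I_n)$ is an ascending chain of finitely generated ideals containing a regular element $a$. The ideals $J_n=aI_n^{-1}$ form a bounded chain, and every bounded chain arises in this way. Since the $I_n$ are projective,
\[
\Hom_R(I,R)\cong\bigcap_nJ_n,\qquad
\Ext^1_R(I,R)\cong{\varprojlim}^1J_n\cong\operatorname{coker}\bigl(R\to\varprojlim R/J_n\bigr)
\]
(see \cite[Section 3.5]{we94}). Hence (S1) and (S2) together are equivalent to (5) for regular $I$.

(4) $\Rightarrow$ (5) Let $I=(a_0,a_1,\dots)$ and let $\epsilon_n$ be the support of $a_nR$. Put $e_n=\epsilon_n\prod_{k<n}(1-\epsilon_k)$ and $E=\bigoplus_ne_nR$, so that $I\subseteq E$. Write $R=eR\times\prod_ne_nR$ by (S3). The element $a=(e,(e_na_n)_n)$ is regular, and $Ea\subseteq I$. If $da\in I$, then $(1-e')da=0$ for some idempotent $e'\in E$, and so $d\in E$. Thus $I'=I+aR$ is a regular countably generated ideal with $I'/I\cong R/E$.

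The ideal $E$ is projective, and the restriction map $R\to\Hom_R(E,R)=\prod_ne_nR$ is surjective with kernel $eR$. So $\Hom_R(R/E,R)=eR$ and $\Ext_R^i(R/E,R)=0$ for $i\geq1$. Therefore $\Hom_R(I,R)\cong\Hom_R(I',R)/eR$ is finitely presented, and $\Ext_R^1(I,R)\cong\Ext^1_R(I',R)=0$.

(5) $\Rightarrow$ (4) Only (S3) remains. Let $E=\bigoplus_ne_nR$ for pairwise orthogonal idempotents $e_n$. The $R$-module $R'=\prod_ne_nR=\Hom_R(E,R)$ is finitely presented. So the kernel $\Ann(E)$ of $R\to R'$ is finitely generated, and hence generated by an idempotent. Adding this idempotent to the sequence, we may assume that $R\subseteq R'$. The annihilator of the finitely presented module $R'/R$ is finitely generated and contains $E$, so it is regular by (F3). Thus $R'$ is a subring of $Q$ that is finite over $R$, and $R'=R$ by (F2).
\end{proof}

For von Neumann regular rings only (S3) has content, and we recover the coherence criterion of \cite{brw77}.

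\begin{corollary}\label{cor:wdim}
Let $R$ be any ring. Then $R\ps$ is coherent of weak global dimension at most two if and only if $R$ is a $\sigma$-spherical semihereditary ring.
\end{corollary}

\begin{proof}
If $R\ps$ is coherent, then so is $R$, and the weak global dimension of $R\ps$ exceeds that of $R$ by one \cite[Lemma 1]{js74}. A coherent ring of weak global dimension at most one is semihereditary. Both implications now follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Pr\"ufer domains which are $\sigma$-spherical}

For a nonzero ideal $I$ of a domain $D$, we have $\Hom_D(I,D)\cong I^{-1}$. So the main theorem takes the following form.

\begin{corollary}\label{cor:prufer}
Let $D$ be a Pr\"ufer domain. Then $D\ps$ is coherent if and only if $I^{-1}$ is finitely generated and $\Ext^1_D(I,D)=0$ for every nonzero countably generated ideal $I$. If these conditions hold and $D$ is a B\'ezout domain, then $D\ps$ is a GCD-domain.
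\end{corollary}

\begin{proof}
The equivalence is part of Theorem~\ref{thm:main}. Let $f,g\in A=D\ps$ be nonzero. By Proposition~\ref{prop:suff}, $N=fA\cap gA$ is finitely generated and projective of rank one. If $D$ is B\'ezout, then $N/XN$ is cyclic, and so $N$ is principal by Nakayama's lemma.
\end{proof}

A domain has {\em finite character} if each nonzero element lies in only finitely many maximal ideals. A rank-one valuation domain is {\em almost maximal} if every descending sequence of closed balls in its quotient field, with radii bounded away from zero, has a common point. Equivalently, the completion of the field is spherically complete \cite[Section 2.2]{ajw26}. For power series over a valuation domain, the next corollary is the result of \cite{w26,ajw26} quoted in the introduction.

\begin{corollary}\label{cor:fc}
Let $D$ be a Pr\"ufer domain of finite character that is not a field, and let $A$ be a series ring over $D$. Then $A$ is coherent if and only if, for each maximal ideal $M$, the ring $D_M$ is a DVR or is almost maximal with value group $\mathbb{R}$.
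\end{corollary}

\begin{proof}
We first show that $\dim D=1$ if $A$ is coherent. Otherwise there are primes $0\neq P\subsetneq M$ with $M$ maximal. Let $0\neq a\in P$. By finite character, there is a finitely generated ideal $J\not\subseteq P$ that contains $a$ and lies in no maximal ideal except $M$, with $J\subseteq M$. Checking locally, we see that $a\in J^n$ for all $n$. Then $J^{-1}=D$ by Lemma~\ref{lem:cic}, which is impossible for a proper invertible ideal.

So for both implications we may assume that $\dim D=1$. For nonzero $a\in D$, the ring $D/aD$ is then the finite product of the rings $D_M/aD_M$ with $a\in M$. For chains of ideals containing $a$, conditions (S1) and (S2) depend only on $D/aD$. Hence $D$ is $\sigma$-spherical if and only if every $D_M$ is. For a rank-one valuation domain, (S1) says that the value group is discrete or $\mathbb{R}$. Condition (S2) is automatic in the first case and means almost maximality in the second. Now apply Theorem~\ref{thm:main}.
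\end{proof}

Let $V$ be a perfect valuation domain of characteristic $p$ that is not a field, and put $\mathbf{A}_{\inf}=W(V)$. In \cite[Remark 1.3]{k20}, Kedlaya asked whether $\mathbf{A}_{\inf}$ can be coherent when the value group is $\mathbb{R}$, and whether $\mathbf{A}_{\inf}[1/p]$ is coherent. Wang \cite{w26} answered the first question. We answer the second.

\begin{corollary}\label{cor:kedlaya}
The ring $\mathbf{A}_{\inf}[1/p]$ is coherent if and only if $V$ is almost maximal with value group $\mathbb{R}$. In particular, it is not coherent when $V$ is the valuation ring of $\mathbb{C}_p^\flat$.
\end{corollary}

\begin{proof}
A perfect ring is not a DVR, so this follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:fc}. The value group of $\mathbb{C}_p^\flat$ is $\mathbb{Q}$.
\end{proof}

\begin{corollary}\label{cor:card}
Let $D$ be a Pr\"ufer domain with $|D/aD|<2^{\aleph_0}$ for all nonzero $a\in D$. Then $D\ps$ is coherent if and only if $D$ is Noetherian.
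\end{corollary}

\begin{proof}
If $D$ is Noetherian, then so is $D\ps$. Otherwise, take a strictly ascending chain $(I_n)$ of finitely generated ideals containing some $a\neq0$. The ideals $J_n=aI_n^{-1}$ form a strictly descending bounded chain, so $|\varprojlim D/J_n|\geq2^{\aleph_0}$. Thus $D/aD\to\varprojlim D/J_n$ is not surjective, and (S2) fails.
\end{proof}

Without finite character, the local criterion of Corollary~\ref{cor:fc} is no longer necessary.

\begin{example}\label{ex:hol}
Let $D$ be the ring of holomorphic functions on a nonempty connected open set $\Omega\subseteq\mathbb{C}$. Then $D\ps$ is a coherent GCD-domain, and yet $D_M\ps$ is not coherent for some maximal ideal $M$.
\end{example}

\begin{proof}
The ring $D$ is B\'ezout, and one can prescribe orders of vanishing, or finite Taylor expansions, on any closed discrete subset of $\Omega$ \cite[Theorems 15.11, 15.13 and 15.15]{ru87}. Let $(a_nD)$ be a bounded chain, with each $a_n$ dividing $a\neq0$. At each zero $z$ of $a$, the order of $a_n$ is eventually a constant $m_z$. A function with exactly these orders and no other zeros generates $\bigcap_na_nD$. If $x_n+a_nD$ is a descending sequence of cosets, then the expansion of $x_n$ at $z$ modulo order $m_z$ is eventually constant. A function with these expansions lies in all the cosets. So $D$ is $\sigma$-spherical, and Corollary~\ref{cor:prufer} applies.

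Now let $\{z_1,z_2,\dots\}$ be an infinite closed discrete subset of $\Omega$. Choose $b,c\in D$ vanishing only on this set, with orders $1$ and $n$ at $z_n$, respectively. Let $M$ be a maximal ideal containing all functions that vanish at almost all $z_n$. Then $b\in M$. No function $\zeta-z_n$ lies in $M$, since it is comaximal with $b/(\zeta-z_n)\in M$. Hence $c\in b^kD_M$ for all $k$. So $D_M$ is not completely integrally closed, and Lemma~\ref{lem:cic} applies.
\end{proof}

A lattice-ordered abelian group is {\em $\sigma$-complete} if every nonempty countable subset that is bounded above has a supremum. Necessary conditions of this type go back to \cite{aw87}. By iterating the passage to $A^\sharp$, we show that $\sigma$-completeness is the only restriction on the group of divisibility.

\begin{theorem}\label{thm:groups}
For a lattice-ordered abelian group $G$, the following conditions are equivalent.
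\begin{enumerate}
\item $G$ is the group of divisibility of a B\'ezout domain $D$ such that $D\ps$ is coherent.
\item $G$ is $\sigma$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) For a B\'ezout domain, (S1) says precisely that the group of divisibility is $\sigma$-complete.

(2) $\Rightarrow$ (1) Let $D$ be any B\'ezout domain with group of divisibility $G$. If $x$ is almost integral over $D$, then $P=\{d\in D\mid dx^n\in D\text{ for all }n\}$ is the intersection of a bounded chain. So $P$ is nonzero and principal, and $xP\subseteq P$ gives $x\in D$. Thus $D$ is completely integrally closed, and we may form $D'=D\ps^\sharp$.

By (2), the coefficients of a nonzero $f\in D\ps$ have a greatest common divisor $d$, and $f/d$ is primitive. So every element of $D'$ is associated to an element of $D$. Moreover, $dD'\cap D=dD$ by Corollary~\ref{cor:contract}. Hence $D'$ is B\'ezout, and $D\subseteq D'$ induces an order isomorphism of groups of divisibility. If $x_n+J_n$ is a sequence of cosets in $D$ as in (S2), then the element $g/f$ given by Proposition~\ref{prop:solve} lies in $x_n+J_nD'$ for all $n$.

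Every lattice-ordered abelian group is the group of divisibility of a B\'ezout domain, by the Krull--Kaplansky--Jaffard--Ohm theorem \cite[Chapter III, Section 5]{fs01}. Let $D_0$ be such a domain for $G$. Put $D_{\alpha+1}=D_\alpha'$ and take unions at limit ordinals. By transfinite induction, each $D_\alpha$ with $\alpha\leq\omega_1$ is B\'ezout, and $D_0\subseteq D_\alpha$ induces an order isomorphism of groups of divisibility. In particular, $D_{\omega_1}$ satisfies (S1).

A sequence of cosets in $D_{\omega_1}$ as in (S2), together with the divisibilities making it descending and bounded, involves only countably many elements. It is therefore defined over some $D_\alpha$ with $\alpha<\omega_1$, and it has a common point in $D_{\alpha+1}$. Thus $D_{\omega_1}$ is $\sigma$-spherical, and Theorem~\ref{thm:main} applies.
\end{proof}

The group alone forces coherence only in the Noetherian case. Recall that the Nagata ring $D(Y)$ is the localization of $D[Y]$ at the polynomials whose coefficients generate $D$. If $D$ is B\'ezout, then $D(Y)$ is B\'ezout with the same group of divisibility, and $aD(Y)\cap D[Y]=aD[Y]$ for $a\in D$ \cite[Section 33]{gi72}.

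\begin{example}\label{ex:nagata}
If $D$ is a non-Noetherian B\'ezout domain, then $D(Y)\ps$ is not coherent.
\end{example}

\begin{proof}
As in the proof of Corollary~\ref{cor:card}, there is a strictly descending bounded chain $(a_nD)$. Put $x_n=\sum_{k<n}a_kY^{k^2}$. The cosets $x_n+a_nD(Y)$ are descending. Suppose that they have a common point $u/w$, where $u,w\in D[Y]$ and the coefficients of $w$ generate $D$. Then $u-wx_{k+1}\in a_{k+1}D[Y]$ for all $k$. For large $k$, the part of this polynomial in degrees at least $k^2$ is $-a_kwY^{k^2}$. So $a_k\in a_{k+1}D$, a contradiction. Hence (S2) fails for $D(Y)$.
\end{proof}

For a complete valuation domain $V$ with value group $\mathbb{R}$, the ring $V\ps$ is coherent if and only if it is a GCD-domain \cite{w26}. Corollary~\ref{cor:prufer} extends one implication to all B\'ezout domains. Our proof of (S2) uses the ideal $(A(J)+fA:g)$, which involves three elements, so it does not give the other implication.

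\begin{question}
For which B\'ezout domains $D$ is $D\ps$ a GCD-domain?
\end{question}

\end{document}
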